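\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restate}[2]
  {\par\medskip\noindent\textbf{#1~\ref{#2}.}\itshape}{\par\medskip}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lab}{\mathrm{lab}}
\DeclareMathOperator{\Flow}{Flow}
\DeclareMathOperator{\SFlow}{SFlow}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\speed}{speed}

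\title[Diagonal flow and topology of strata]
{A short proof that diagonal flow detects topology of strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Delecroix, Gadre, Guti\'errez-Romo, and Schleimer proved that the
almost-flow loops through any contractible open set generate the fundamental
group of a stratum component of rooted abelian or quadratic differentials.
We give a direct proof that uses no coding of the flow. It rests on
ergodicity and a one-line inequality for saddle connections.

We also give an elementary proof, uniform over all components, of their
theorem that the plus and minus monodromy groups are Zariski dense. With the
criterion of Avila and Viana, the two arguments recover the simplicity of the
Lyapunov spectra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

An abelian or quadratic differential makes a Riemann surface into a flat
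surface with cone points. The differentials with given cone angles form a
\emph{stratum}, on which periods serve as local coordinates. The
\emph{diagonal flow} $g_t$ multiplies horizontal lengths by $e^t$ and vertical
lengths by $e^{-t}$. Much more is known about the dynamics of this flow than
about the topology of strata, so one would like to use the first to study the
second.

Strata are orbifolds. Marking a \emph{root}, that is, a horizontal direction
at a singularity, gives a finite cover which is a manifold. Throughout,
$\calC$ is any connected component of such a cover. We allow simple poles and
marked regular points, and we do not normalise area.

\subsection*{Monodromy}

Fix a contractible open set $U \subset \calC$ and a point $q_0 \in U$. A flow
segment with both ends in $U$ can be closed up by joining its ends to $q_0$
within $U$. The resulting element of $\pi_1(\calC, q_0)$ is an
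\emph{almost-flow loop}. These elements generate the \emph{flow group}
$\Flow(U, q_0)$. Those that come from closed orbits generate the \emph{strict
flow group} $\SFlow(U, q_0)$.

\begin{question}
How much of $\pi_1(\calC, q_0)$, and so of the monodromy of a flat bundle over
$\calC$, does the flow see?
\end{question}

The main theorem of Bell, Delecroix, Gadre, Guti\'errez-Romo, and
Schleimer~\cite{BDGGS} says that it sees everything.

\begin{restate}{Theorem}{t:flow}
For every contractible open set $U \subset \calC$ and every $q_0 \in U$ we
have $\Flow(U, q_0) = \pi_1(\calC, q_0)$.
\end{restate}

Their proof develops zippered rectangles and their polytopes of parameters,
homotopes loops off the locus where no such decomposition exists, shadows them
in the Rauzy diagram, and returns to $U$ by means of unique ergodicity. Our
proof omits all of these steps. It consists of Lemmas~\ref{l:local}
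and~\ref{l:monotone} and the argument in Section~\ref{s:main}. It quotes only
the existence of period coordinates and of triangulations, and the ergodicity
of the flow. All three are also used in~\cite{BDGGS}.

We then deduce two companion results of~\cite{BDGGS}. The strict flow group is
the whole fundamental group (Corollary~\ref{c:strict}). The fundamental group
of the Rauzy diagram surjects that of $\calC$ (Corollary~\ref{c:rauzy}); this
addresses a question of Yoccoz~\cite[Section~9.3]{Yoc}.

For transitive Anosov flows on closed manifolds, Adachi~\cite{Ada} proved that
closed orbits generate the fundamental group. Pollicott~\cite{Pol} adapts his
argument to returns to a small section, using symbolic dynamics. On strata,
the semigroup of returns to a small open set was studied by
Hamenst\"adt~\cite{Ham}.

\subsection*{Rauzy--Veech groups}

The group $\pi_1(\calC)$ acts symplectically on the homology of the underlying
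surface. In the quadratic case this homology is called the \emph{plus piece};
the anti-invariant homology of the orientation double cover is the \emph{minus
piece}. The images of $\pi_1(\calC)$ are the \emph{symplectic monodromy
groups}. The subgroups given by loops in the labelled Rauzy diagram are the
\emph{Rauzy--Veech groups}. The next theorem is also from~\cite{BDGGS}.

\begin{restate}{Theorem}{t:zariski}
In the abelian, plus, and minus cases, the symplectic monodromy group of
$\calC$ is Zariski dense in the symplectic group. So is the Rauzy--Veech group.
\end{restate}

For the abelian case see~\cite{AMY, Gut19, Ham}, and for many quadratic
components see~\cite{Gut17}. The general proof in~\cite{BDGGS} uses theorems
of Filip~\cite{Fil}, Eskin--Filip--Wright~\cite{EFW}, and
Trevi\~no~\cite{Tre}, the classification of components, and computer
calculations for four of them. We replace these by an inspection of three
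diagrams, made of one, two, and three squares.

\subsection*{Simplicity}

The Kontsevich--Zorich conjecture follows. It was proved by
Avila--Viana~\cite{AV} in the abelian case and in~\cite{BDGGS} in general.

\begin{restate}{Theorem}{t:KZ}
In the abelian, plus, and minus cases, the Kontsevich--Zorich cocycle has
simple Lyapunov spectrum for the Masur--Veech measure.
\end{restate}

The passage from Zariski density to simplicity is the standard one, through
\cite{AGY, AR, AV, Ben}. We quote those results and do not claim to simplify
them. Simplicity for the absolute part of the tangent bundle of any linear
invariant submanifold is reported, as work in preparation,
in~\cite[Theorem~1.3]{Hor}. We have not seen that proof.

\section{Strategies}

\subsection*{Flow groups and the fundamental group}

We cut a loop into short arcs and slide each arc along the flow until it lies
in $U$. The tracks left by the endpoints are then flow segments from $U$ to
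$U$. Sliding arcs in this way is taken from the based-loop theorem
of~\cite{BDGGS}, where the target is some polytope rather than $U$.

A general arc may grow long before it reaches $U$. So, as in Hopf's proof of
ergodicity, we first replace it by a stable arc followed by an unstable one.
We slide the first forwards and the second backwards. We never need the arcs
to shrink; it is enough that they do not grow. In the norm of
Avila--Gou\"ezel--Yoccoz~\cite{AGY} this is immediate, as observed by
Avila--Gou\"ezel~\cite[Lemma~5.2]{AG}.

\subsection*{Zariski density}

Twists in flat cylinders act on homology by transvections. They are used for
the same purpose in~\cite{BDGGS}, and spans of cylinder curves also appear in
the work of Apisa--Aygun~\cite{AA}. We work on a surface with a single
horizontal cylinder, a device familiar from~\cite{KZ, Lan}. Making all but at
most three of its horizontal saddle connections very short reveals enough new
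cylinders for a classical lemma on transvections to apply.

\section{Preliminaries}

\subsection{Period coordinates}

Suppose that $q \in \calC$ has underlying surface $S$ and non-empty set of
singularities $Z$. If $q$ is abelian, let $(R, \omega)$ be the translation
surface itself, let $Z_R = Z$, and set $H = H^1(R, Z_R; \RR)$. If $q$ is
quadratic, let $(R, \omega)$ be its orientation double cover, with involution
$\iota$, and let $Z_R$ be the preimage of $Z$. In this case $H$ is the
$(-1)$--eigenspace of $\iota$ in $H^1(R, Z_R; \RR)$.

Write $[\omega] = x + iy$. The map $q \mapsto (x, y) \in H \times H$ gives the
\emph{period charts} of $\calC$. Changes of chart lie in $\GL(H)$, acting on
both factors, and
\[
g_t(x, y) = (e^t x, e^{-t} y).
\]
A \emph{box} is an open set which a period chart identifies with a product
$X \times Y$ of convex sets. All paths are parametrised by $[0, 1]$. A path is
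a \emph{stable segment} if in period charts it has the form
$s \mapsto (x, y + sv)$. It is an \emph{unstable segment} if it has the form
$s \mapsto (x + sv, y)$.

\subsection{Ergodicity}

Let $\calC^{(1)}$ be the area-one locus. Rescaling gives a deformation
retraction of $\calC$ onto $\calC^{(1)}$ that commutes with the flow. The
following is due to Masur and Veech~\cite{Mas, Vee82, Vee86}; the rooted
setting is also that of~\cite{AGY, AR}.

\begin{theorem}
\label{t:ergodic}
The diagonal flow on $\calC^{(1)}$ preserves a probability measure in the
Lebesgue class, and is ergodic for it. \qed
\end{theorem}

\subsection{The speed of a path}

For $w \in H^1(R, Z_R; \CC)$ set
\[
\|w\|_q = \sup_\gamma \frac{|w(\gamma)|}{|\omega(\gamma)|},
\]
where $\gamma$ ranges over the saddle connections of $(R, \omega)$. Tangent
vectors to $\calC$ are classes in $H \oplus iH$. So for a smooth path $\sigma$
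we may define
\[
\speed(\sigma) = \sup_s \|\sigma'(s)\|_{\sigma(s)}.
\]
Scaling a whole path by a positive constant does not change its speed. An
\emph{$\epsilon$--box} is a box in which all stable and unstable segments have
speed at most $\epsilon$.

\begin{lemma}
\label{l:local}
Near any $q_0 \in \calC$ the norms $\|\cdot\|_q$ are uniformly comparable to a
fixed norm. Consequently:
\begin{enumerate}
\item\label{i:box}
For every $\epsilon > 0$, all small enough boxes about $q_0$ are
$\epsilon$--boxes.
\item\label{i:stay}
For every neighbourhood $U$ of $q_0$ there are an open neighbourhood $V$ of
$q_0$ and an $\epsilon > 0$ so that every path of speed at most $\epsilon$
which meets $V$ lies in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $q_0$ by saddle connections~\cite[Section~4]{MS} and lift the
triangulation to $R$. Nearby differentials are obtained by slightly deforming
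the triangles. Let $|w|$ be the maximum of $|w(e)|$ over the edges $e$. The
edges are saddle connections of bounded length, so $\|w\|_q \geq c|w|$ for a
uniform $c > 0$. Also, $w$ is represented by a closed one-form which is
constant on each triangle, and so has pointwise norm at most $c'|w|$ for a
uniform $c'$. Integrating along saddle connections gives $\|w\|_q \leq c'|w|$.

The upper bound gives~\eqref{i:box}. For~\eqref{i:stay}, choose a small $r$ so
that the closed $|\cdot|$--ball of radius $2r$ about $q_0$ lies in $U$. Let
$V$ be the open ball of radius $r$ and take $\epsilon = cr$.
\end{proof}

\begin{lemma}
\label{l:monotone}
Suppose that $\sigma$ is a stable segment and $t \geq 0$, or that $\sigma$ is
an unstable segment and $t \leq 0$. Then
$\speed(g_t \sigma) \leq \speed(\sigma)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is stable, with velocity $iv$ at $q = (x, y)$. The
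differentials $q$ and $g_t q$ have the same saddle connections. For each of
them,
\[
\frac{|e^{-t} v(\gamma)|}{|e^t x(\gamma) + i e^{-t} y(\gamma)|}
= \frac{|v(\gamma)|}{|e^{2t} x(\gamma) + i y(\gamma)|}
\leq \frac{|v(\gamma)|}{|x(\gamma) + i y(\gamma)|}.
\]
For the unstable case, exchange $x$ and $y$ and reverse time.
\end{proof}

\section{Almost-flow loops generate the fundamental group}

\subsection{The flow group}
\label{s:main}

\begin{theorem}
\label{t:flow}
For every contractible open set $U \subset \calC$ and every $q_0 \in U$ we
have $\Flow(U, q_0) = \pi_1(\calC, q_0)$.
\end{theorem}

\begin{proof}
After scaling we may assume that $q_0$ has area one. Set
$U^* = \RR_{>0} \cdot (U \cap \calC^{(1)})$. Let $V$ and $\epsilon$ be given by
Lemma~\ref{l:local}\eqref{i:stay} for $U^*$. Since $U^*$ and speed are
invariant under scaling, we may replace $V$ by $\RR_{>0} \cdot V$. Call a
differential \emph{good} if its orbit lies in $V$ at some time $t \geq 0$ and
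at some time $t \leq 0$. Then $q_0$ is good. By Theorem~\ref{t:ergodic}, good
differentials are dense in $\calC$.

Suppose that $\gamma$ is a loop based at $q_0$. Cut it into finitely many
arcs, each contained in an $\epsilon$--box. After a small homotopy fixing
$q_0$, all cut points are good. Within its box, an arc from $(x, y)$ to
$(x', y')$ is homotopic relative to its endpoints to the stable segment from
$(x, y)$ to $(x, y')$, followed by the unstable segment from $(x, y')$ to
$(x', y')$. Thus
\[
\gamma \simeq \sigma_1 \sigma_2 \cdots \sigma_n,
\]
where each $\sigma_j$ is a stable or unstable segment, has speed at most
$\epsilon$, and has at least one good endpoint.

Choose $t_j$ so that $g_{t_j}$ takes that endpoint into $V$, with $t_j \geq 0$
if $\sigma_j$ is stable and $t_j \leq 0$ if it is unstable. By
Lemma~\ref{l:monotone} the path $g_{t_j} \sigma_j$ has speed at most
$\epsilon$. It meets $V$, so it lies in $U^*$.

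Let $\sigma_j$ run from $z_{j-1}$ to $z_j$, so that $z_0 = z_n = q_0$. Set
$t_0 = t_{n+1} = 0$. Let $\phi_j$ be the path $g_t z_j$ as $t$ runs from $t_j$
to $t_{j+1}$. Then
\[
\gamma \simeq
\phi_0 \, (g_{t_1} \sigma_1) \, \phi_1 \, (g_{t_2} \sigma_2) \cdots
(g_{t_n} \sigma_n) \, \phi_n;
\]
a based homotopy is obtained by replacing every $t_j$ by $r t_j$, for
$r \in [0, 1]$.

Finally, retract this loop to $\calC^{(1)}$. Each $g_{t_j} \sigma_j$ becomes a
path in $U$. Each $\phi_j$ becomes a flow segment, traversed forwards or
backwards, with both ends in $U$. Since $U$ is contractible, the class of
$\gamma$ is a product of almost-flow loops and their inverses.
\end{proof}

\begin{remark}
The same proof applies to any connected flow-invariant submanifold of $\calC$
that is closed under scaling, is locally cut out by real homogeneous linear
equations, and satisfies the conclusion of Theorem~\ref{t:ergodic}.
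\end{remark}

\subsection{The strict flow group}

We use two classical facts. First, closed orbits are dense in $\calC$. Indeed,
square-tiled surfaces are dense, and their $\SL(2, \RR)$--orbits in the stratum
have finite volume and so contain a dense set of closed orbits.

Second, the monodromy on $H$ of a closed orbit of period $\ell$ has $e^\ell$
and $e^{-\ell}$ as simple eigenvalues, and all other eigenvalues have modulus
strictly between these. For absolute cohomology
see~\cite[Theorem~5.3]{McM}. The relative part contributes only roots of unity.

\begin{corollary}
\label{c:strict}
For every contractible open set $U \subset \calC$ and every $q_0 \in U$ we
have $\SFlow(U, q_0) = \pi_1(\calC, q_0)$.
\end{corollary}

\begin{proof}
This is a linear form of the Birkhoff--Smale construction of closed orbits
near a homoclinic one. Moving $q_0$ within $U$, we may assume that it has a
closed orbit, of period $\ell$ and class $\theta \in \SFlow(U, q_0)$.

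We work in the universal cover, and write $q_0$ also for its base-point. The
period charts continue to a local homeomorphism to $H \times H$, equivariant
for a linear action of $\pi_1(\calC, q_0)$ on $H$. Two sections of this map
over a convex set agree everywhere if they agree somewhere. Hence:
\begin{equation}
\tag{$*$}\label{e:boxes}
\text{if two boxes meet, then points of them with equal periods coincide.}
\end{equation}

Write $q_0 = (x_0, y_0)$. We have $\theta q_0 = g_\ell q_0$. So the operators
$e^{-n\ell} \theta^n$ and $e^{-n\ell} \theta^{-n}$ converge to projections $P$
and $Q$ onto $\RR x_0$ and $\RR y_0$, respectively. Take a small box about
$q_0$ and let $B$ be the union of its images under all positive diagonal
matrices. An orbit of these matrices in $H \times H$ meets a product of convex
sets in a connected set, so periods are injective on $B$. Thus $B$ is a box
$X \times Y$, where $X$ and $Y$ are cones. We may assume that
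$PX = \RR_{>0} x_0$ and $QY = \RR_{>0} y_0$.

Apply Lemma~\ref{l:local}\eqref{i:stay} to $B$ to obtain $V$ and $\epsilon$.
Shrink $V$ to an $\epsilon$--box that embeds in $\calC$. By
Theorem~\ref{t:flow}, the fundamental group is generated by the elements
$\zeta$ for which $g_t p = \zeta p'$ for some $t \geq 0$ and some
$p = (x, y)$ and $p' = (x', y')$ in $V$. Fix one such $\zeta$. It suffices to
show that $\xi_n = \theta^n \zeta \theta^n$ lies in $\SFlow(U, q_0)$ for large
$n$.

By Lemma~\ref{l:monotone}, the map $g_t$ takes the stable segment from $p$ to
$(x, y_0)$ into $\zeta B$. Likewise $g_{-t} \zeta$ takes the unstable segment
from $p'$ to $(x_0, y')$ into $B$. Thus $\zeta^{-1} y_0 \in Y$ and
$\zeta x_0 \in X$. Let $z, z' \in B$ have periods $(x_0, \zeta^{-1} y_0)$ and
$(\zeta x_0, y_0)$. The boxes $B$ and $\zeta B$ share the point $g_t p$, so
$\zeta z = z'$ by~\eqref{e:boxes}. The boxes $\theta^{\pm n} B$ contain $q_0$.
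For large $n$ the periods of $\theta^{-n} z$ and of $\theta^n z'$ lie in
$X \times Y$; so, by~\eqref{e:boxes}, these points lie in $B$. Since $\xi_n$
takes the first to the second, $\xi_n B$ meets $B$.

Now $e^{-2n\ell} \xi_n$ converges to $P \zeta P$, a positive multiple of $P$.
Similarly $e^{-2n\ell} \xi_n^{-1}$ converges to a positive multiple of $Q$.
So, for large $n$, the operator $\xi_n$ has eigenvectors $x_n \to x_0$ and
$y_n \to y_0$ with positive eigenvalues. Let $q_n \in B$ have periods
$(x_n, y_n)$. By~\eqref{e:boxes}, the point $\xi_n q_n$ is the image of $q_n$
under a positive diagonal matrix. Deck transformations preserve area, so this
matrix is some $g_{t_n}$, and $t_n \to \infty$. Thus $\xi_n$ is the class of a
closed orbit through the image of $q_n$. As $q_n \to q_0$, we are done.
\end{proof}

\subsection{Rauzy diagrams}

We recall the following from Veech~\cite{Vee82} and
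Boissy--Lanneau~\cite{BL}. The \emph{Rauzy diagram} $\calD$ of $\calC$ is a
finite directed graph. A vertex $\pi$ is a combinatorial type of decomposition
into zippered rectangles over a \emph{base-arc}, an initial segment of the
separatrix marked by the root. The decompositions of type $\pi$ form a convex
cone $P(\pi)$. Zipping up gives a flow-equivariant local homeomorphism
$P(\pi) \to \calC$.

An arrow $\pi \to \pi'$ is a \emph{Rauzy move}. This is a linear map, from a
convex open subset of $P(\pi)$ to $P(\pi')$, that shortens the base-arc without
changing the rooted differential. If $q$ has no vertical saddle connection,
then any two decompositions of $q$ differ by a finite sequence of moves.
Labelling the rectangles gives a finite cover of $\calD$. We fix a component
$\calD_\lab$ of this cover; it is strongly connected.

Choose a point in each cone and in the domain of each move, and join these by
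straight lines in the cones. This maps $\calD$ to $\calC$. By convexity, the
choices do not affect the induced homomorphism
$\Psi \colon \pi_1(\calD, \pi) \to \pi_1(\calC)$.

\begin{corollary}
\label{c:rauzy}
The homomorphism $\Psi$ is onto. Hence $\pi_1(\calD_\lab)$ has finite-index
image in $\pi_1(\calC)$, and so in every modular or symplectic monodromy group
of $\calC$.
\end{corollary}

\begin{proof}
Let $U$ be the homeomorphic image of a small ball about the chosen point of
$P(\pi)$. Consider a flow segment from $q \in U$ to $g_t q \in U$. Perturbing
$q$ does not change the almost-flow loop, so we may assume that $q$ has no
vertical saddle connection. Let $p$ and $p'$ be the points of the ball giving
$q$ and $g_t q$. Then $g_t p$ and $p'$ are two decompositions of $g_t q$ of
type $\pi$. So they differ by the moves along some loop in $\calD$. As the
cones are convex, $\Psi$ takes this loop to the almost-flow loop or its
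inverse. Now apply Theorem~\ref{t:flow}.
\end{proof}

\section{Zariski density}

In the abelian and plus cases, set $W = H_1(S; \RR)$. In the minus case, let
$W$ be the $(-1)$--eigenspace of $\iota$ in $H_1(R; \RR)$. We write
$\langle \cdot, \cdot \rangle$ for the intersection form, and $G$ for the
Zariski closure of the image of $\pi_1(\calC)$ in $\Sp(W)$. Whether
$G = \Sp(W)$ does not depend on the base-point, which we will move freely.

\subsection{Cylinders and transvections}

A \emph{cylinder curve} is a closed curve in $S - Z$ which, after transport
along some path in $\calC$, is the core of a flat cylinder. Such curves exist,
as $\calC$ contains square-tiled surfaces. The \emph{class} in $W$ of a
cylinder curve $c$ is $[c]$ in the abelian and plus cases. In the minus case
it is $[\tilde c] - \iota[\tilde c]$, where $\tilde c$ is one of the two lifts
of $c$.

For $v \in W$ and $s \in \RR$ set $T_v^s(u) = u + s \langle v, u \rangle v$.
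Define
\[
\Delta = \{ v \in W \mid T_v^s \in G \text{ for all } s \in \RR \}.
\]
This set is closed, and is invariant under $G$ and under scalars.
Transvections generate $\Sp(W)$, so our goal is to show that $\Delta = W$. The
second part of the next lemma is classical; compare~\cite[Section~4.4]{Del}.

\begin{lemma}
\label{l:transvection}
The classes of cylinder curves lie in $\Delta$. If $L \subset \Delta$ is a
linear subspace and $v \in \Delta$ is not orthogonal to $L$, then
$L + \RR v \subset \Delta$.
\end{lemma}

\begin{proof}
Twisting a cylinder through a full turn gives a loop in $\calC$ whose
monodromy is a Dehn twist. If $v$ is the class of the core, this acts as
$T_v^{\pm 1}$, or as $T_v^{\pm 1/2}$ in the minus case. Its powers are Zariski
dense in the one-parameter group $(T_v^s)_s$.

If $u \in L$ and $\langle v, u \rangle \neq 0$, then the line
$u + \RR v = \{T_v^s(u)\}_s$ lies in $\Delta$. The union of these lines is
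dense in $L + \RR v$.
\end{proof}

In particular, suppose that $h, v_1, \ldots, v_k \in \Delta$ and that
$\langle h, v_j \rangle \neq 0$ for all $j$. Then, by induction, their span
lies in $\Delta$.

\subsection{Surfaces with one cylinder}

A differential is \emph{one-cylinder} if it is the closure of a single open
horizontal cylinder in $S - Z$.

\begin{lemma}
\label{l:one}
Every cylinder curve can be transported along a path in $\calC$ to the core of
a one-cylinder differential.
\end{lemma}

\begin{proof}
Suppose that the curve is the core of a maximal open cylinder
$C \subset S - Z$ in $q$. Rotate to make $C$ horizontal. Then apply a generic
horizontal shear, so that $q$ has no vertical saddle connection. (Such paths
in the stratum lift to $\calC$.) Every vertical separatrix is now dense. For
$s \in (0, 1]$, form $q_s$ by multiplying vertical lengths outside $C$ by $s$.

We claim that the lengths of saddle connections of $q_s$ have a positive lower
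bound, independent of $s$. A saddle connection that enters $C$ crosses it, so
its length is at least the height of $C$. The others are saddle connections of
$q$ missing $C$, and their widths do not depend on $s$. Suppose that a sequence
of these widths tends to zero. None is zero, so the lengths in $q$ tend to
infinity and the directions tend to the vertical. A subsequence then converges
to a vertical separatrix missing $C$. This contradiction proves the claim.

The area of $q_s$ tends to the area of $C$ as $s \to 0$. So, by the claim and
the compactness criterion for strata~\cite{KMS}, the path $q_s$ accumulates at
some $q' \in \calC$. Along a subsequence, the copies of $C$ converge to a
horizontal cylinder of full area in $q'$. Follow $q_s$ until it is close to
$q'$, and then take a short path to $q'$.
\end{proof}

Suppose that $q$ is one-cylinder, with cylinder $C$ and core $h$. We also
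write $h$ for its class in $W$. The complement $K = S - C$ is a graph with
vertex set $Z$. Each edge appears twice on the boundary of $C$. It is a
\emph{top edge} if it appears twice on the top, a \emph{bottom edge} if it
appears twice on the bottom, and a \emph{translation edge} otherwise. We
reserve the letters $\alpha$, $\beta$, and $\tau$, respectively, for these
three kinds of edge.

If $q$ is abelian, there are only translation edges. If $q$ is quadratic,
there are both top and bottom edges, since the two boundary circles have equal
length. We may vary the twist of $C$ and the lengths of the edges without
leaving $\calC$, provided that the lengths stay positive and the circles keep
equal length.

\begin{lemma}
\label{l:squares}
Suppose that $F$ is a set of edges of the form $\{\tau\}$,
$\{\alpha, \beta\}$, or $\{\alpha, \beta, \tau\}$. For suitable lengths and
twist there is a non-singular closed geodesic $c_F$ that crosses each edge of
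$F$ once, crosses no other edge, and crosses $h$ exactly $|F|$ times. When
$F = \{\alpha, \beta\}$, the directions in which $c_F$ crosses $\alpha$ and
$\beta$ can be prescribed independently.
\end{lemma}

\begin{proof}
Consider the limiting case where the edges in $F$ have length one and all
others have length zero. Choose the twist so that $C$ is a ring of $|F|$
rectangles of width one, with tops and bottoms labelled by the columns of
\[
\begin{pmatrix} \tau \\ \tau \end{pmatrix}, \qquad
\begin{pmatrix} \alpha & \alpha \\ \beta & \beta \end{pmatrix},
\qquad \text{or} \qquad
\begin{pmatrix} \tau & \alpha & \alpha \\ \beta & \tau & \beta \end{pmatrix}.
\]
In each case the vertical midlines of the rectangles join up into a single
closed path with the required crossings. In the second case, twisting by one
more unit exchanges the two copies of $\beta$. This reverses the crossing of
$\beta$ relative to that of $\alpha$.

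The path crosses an even number of top and bottom edges in total. So,
unfolding $C$ along it gives a straight segment from the midpoint of an edge
to the midpoint of a translate of that edge, which crosses the intermediate
edges at interior points. This is an open condition on the lengths and twist.
Hence it also holds for nearby positive lengths.
\end{proof}

Each $c_F$ is the core of a flat cylinder. We transport it back to $q$, keeping
its crossings with the edges and with $h$.

\subsection{Density of the monodromy groups}

\begin{theorem}
\label{t:zariski}
In the abelian, plus, and minus cases, the symplectic monodromy group of
$\calC$ is Zariski dense in the symplectic group. So is the Rauzy--Veech group.
\end{theorem}

\begin{proof}
As $\Sp(W)$ is connected, the second statement follows from the first and
Corollary~\ref{c:rauzy}. By Lemma~\ref{l:one} we may take a one-cylinder
base-point. We show that $\Delta = W$.

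A cycle in $S - Z$ having zero intersection number with every edge is
homologous to a cycle in $C$. So intersection numbers with the edges determine
its homology class modulo $h$. Therefore $H_1(S; \RR)/\RR h$ is spanned by the
classes $b_e$ of loops crossing one edge $e$ once and no other edge.

\smallskip
\emph{The abelian case.}
The curves $c_{\{\tau\}}$ cross $h$ once and, together with $h$, span $W$.
Lemma~\ref{l:transvection} gives $\Delta = W$.

\smallskip
\emph{The minus case.}
Orient the lifts of the edges to $R$ so that $\omega$ is positive along them.
The two lifts of $e$ are then of the form $\tilde e$ and $-\iota \tilde e$.
Every class in $W$ is represented by an anti-invariant cycle in $R - Z_R$.
Such a cycle has the same intersection number $n_e$ with both lifts of $e$. As
above, the vector $(n_e)$ determines the class modulo $h$. The top and bottom
of a lift of $C$ are homologous, so
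\[
\sum_\alpha n_\alpha = \sum_\beta n_\beta.
\]
The solutions of this equation are spanned by the indicator vectors of the
sets $F = \{\tau\}$ and $F = \{\alpha, \beta\}$.

For such $F$, orient a lift $\tilde c$ of the geodesic $c_F$ upwards. Then
$-\iota \tilde c$ also points upwards, so all crossings with positively
oriented horizontal curves have the same sign. Thus the vector of
$\tilde c - \iota \tilde c$ is the indicator of $F$, and its class pairs
non-trivially with $h$. These classes and $h$ span $W$.
Lemma~\ref{l:transvection} gives $\Delta = W$.

\smallskip
\emph{The plus case.}
We may assume that $S$ has positive genus. We first arrange that there is a
translation edge. If there is none, then $h$ separates the top edges from the
bottom edges. Since $\chi(K) = \chi(S) \leq 0$, the graph $K$ contains an
embedded cycle. By symmetry, suppose that it consists of top edges, one of
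which is $\alpha$. The cylinder curve $c_{\{\alpha, \beta\}}$ crosses this
cycle exactly once, so it does not separate. By Lemma~\ref{l:one} it is the
core of another one-cylinder differential, which must have a translation edge.
We move the base-point there.

Let $L$ be the span of $h$ and of the classes of all curves $c_{\{\tau\}}$ and
$c_{\{\alpha, \beta, \tau\}}$. These curves cross $h$ an odd number of times.
So $L \subset \Delta$ by Lemma~\ref{l:transvection}. In $W/L$ we have
$b_\tau = 0$ and $b_\alpha = \pm b_\beta$ for all $\tau$, $\alpha$, and
$\beta$. Hence $L$ has codimension at most one. If $L = W$ we are done.

Otherwise $b_\alpha$ is non-zero in $W/L$, and thus so is one of
$b_\alpha + b_\beta$ and $b_\alpha - b_\beta$. By the last part of
Lemma~\ref{l:squares}, both are represented by cylinder curves. So there is
some $v \in \Delta - L$. A hyperplane in a symplectic space contains its own
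orthogonal complement; thus $v$ is not orthogonal to $L$.
Lemma~\ref{l:transvection} gives $W = L + \RR v \subset \Delta$.
\end{proof}

\section{Simplicity}

The \emph{Kontsevich--Zorich cocycle} is the parallel transport of $W$ along
the flow. Labelled area-one decompositions, taken modulo Rauzy moves, carry a
finite extension of the diagonal flow. We use its coding, due to
Avila--Gou\"ezel--Yoccoz~\cite[Section~4]{AGY} in the abelian case and to
Avila--Resende~\cite{AR} in the quadratic case. (For the dictionary between
\cite{AR} and~\cite{BL}, see~\cite[Section~2.2]{Gut17}.) A shift-invariant
probability measure $\mu$ has \emph{bounded distortion} if
$\mu[uv]/(\mu[u]\mu[v])$ is bounded away from zero and infinity, over all
finite words $u$ and $v$.

\begin{theorem}[\cite{AGY, AR}]
\label{t:coding}
Fix a vertex $\pi$ of $\calD_\lab$. There is a directed loop $\theta$ at $\pi$
with the following properties. Let $\Sigma \subset P(\pi)$ consist of the
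decompositions of area one, with base-arc of length one, whose past sequence
of moves ends with $\theta$ and whose future sequence begins with $\theta$.
\begin{enumerate}
\item
The set $\Sigma$ is relatively compact in $P(\pi)$. Almost every orbit meets
it, and the return time is integrable.
\item
Recording the directed loops traversed between successive visits identifies
the return map, up to null sets, with a full shift on countably many letters,
with a measure of bounded distortion. \qed
\end{enumerate}
\end{theorem}

The following combines~\cite[Theorem~7.1]{AV} with~\cite{Ben}; see
also~\cite[Appendix~A]{AMY}.

\begin{criterion}
\label{c:AV}
Consider a log-integrable cocycle over such a shift, with values in $\Sp(W)$,
that depends only on the current letter. If its values generate a Zariski
dense monoid, then all of its Lyapunov exponents have multiplicity one.
\end{criterion}

\begin{theorem}
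\label{t:KZ}
In the abelian, plus, and minus cases, the Kontsevich--Zorich cocycle has
simple Lyapunov spectrum for the Masur--Veech measure.
\end{theorem}

\begin{proof}
Passing to the finite extension and inducing on $\Sigma$ multiplies all
exponents by one positive constant. The induced cocycle assigns to each letter
the monodromy of the corresponding loop.

Flowing for time $t$ changes the lengths of saddle connections, and so the
norm $\|\cdot\|_q$, by a factor of at most $e^{|t|}$. By Lemma~\ref{l:local}
these norms are uniformly comparable on $\Sigma$. So the logarithms of the
norms of the induced cocycle and of its inverse are at most the return time
plus a constant. This gives log-integrability.

Suppose that $\zeta$ is a directed loop at $\pi$. Every finite directed path
is followed by a non-empty open set of orbits. In the paths
$\theta \,|\, \theta \,|\, \theta$ and
$\theta \,|\, \theta \zeta \theta \,|\, \theta$ the bars mark visits to
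$\Sigma$. So $\theta$ and $\theta \zeta \theta$ are products of letters. The
Zariski closure of the monoid of the cocycle is a group; thus it contains the
monodromy of $\zeta$. Since $\calD_\lab$ is strongly connected, directed loops
generate its fundamental group. So the closure contains the Rauzy--Veech
group, and equals $\Sp(W)$ by Theorem~\ref{t:zariski}. Criterion~\ref{c:AV}
now applies.
\end{proof}

\begin{thebibliography}{BDGGS}

\bibitem[Ada87]{Ada}
T.~Adachi, \emph{Closed orbits of an Anosov flow and the fundamental group},
Proc. Amer. Math. Soc. \textbf{100} (1987), 595--598.

\bibitem[AA26]{AA}
P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and
their orbit closures}, arXiv:2604.26177.

\bibitem[AG13]{AG}
A.~Avila and S.~Gou\"ezel, \emph{Small eigenvalues of the Laplacian for
algebraic measures in moduli space, and mixing properties of the Teichm\"uller
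flow}, Ann. of Math. \textbf{178} (2013), 385--442.

\bibitem[AGY06]{AGY}
A.~Avila, S.~Gou\"ezel, and J.-C.~Yoccoz, \emph{Exponential mixing for the
Teichm\"uller flow}, Publ. Math. IH\'ES \textbf{104} (2006), 143--211.

\bibitem[AMY18]{AMY}
A.~Avila, C.~Matheus, and J.-C.~Yoccoz, \emph{Zorich conjecture for
hyperelliptic Rauzy--Veech groups}, Math. Ann. \textbf{370} (2018), 785--809.

\bibitem[AR12]{AR}
A.~Avila and M.~J.~Resende, \emph{Exponential mixing for the Teichm\"uller
flow in the space of quadratic differentials}, Comment. Math. Helv.
\textbf{87} (2012), 589--638.

\bibitem[AV07]{AV}
A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: proof of the
Zorich--Kontsevich conjecture}, Acta Math. \textbf{198} (2007), 1--56.

\bibitem[BDGGS]{BDGGS}
M.~Bell, V.~Delecroix, V.~Gadre, R.~Guti\'errez-Romo, and S.~Schleimer,
\emph{Diagonal flow detects topology of strata}, arXiv:2101.12197.

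\bibitem[Ben97]{Ben}
Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires},
Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[BL09]{BL}
C.~Boissy and E.~Lanneau, \emph{Dynamics and geometry of the Rauzy--Veech
induction for quadratic differentials}, Ergodic Theory Dynam. Systems
\textbf{29} (2009), 767--816.

\bibitem[Del80]{Del}
P.~Deligne, \emph{La conjecture de Weil.~II}, Publ. Math. IH\'ES \textbf{52}
(1980), 137--252.

\bibitem[EFW18]{EFW}
A.~Eskin, S.~Filip, and A.~Wright, \emph{The algebraic hull of the
Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018), 281--313.

\bibitem[Fil17]{Fil}
S.~Filip, \emph{Zero Lyapunov exponents and monodromy of the
Kontsevich--Zorich cocycle}, Duke Math. J. \textbf{166} (2017), 657--706.

\bibitem[Gut17]{Gut17}
R.~Guti\'errez-Romo, \emph{Simplicity of the Lyapunov spectra of certain
quadratic differentials}, arXiv:1711.02006.

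\bibitem[Gut19]{Gut19}
R.~Guti\'errez-Romo, \emph{Classification of Rauzy--Veech groups: proof of the
Zorich conjecture}, Invent. Math. \textbf{215} (2019), 741--778.

\bibitem[Ham14]{Ham}
U.~Hamenst\"adt, \emph{Typical and atypical properties of periodic
Teichm\"uller geodesics}, arXiv:1409.5978.

\bibitem[KMS86]{KMS}
S.~Kerckhoff, H.~Masur, and J.~Smillie, \emph{Ergodicity of billiard flows and
quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.

\bibitem[KZ03]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces
of Abelian differentials with prescribed singularities}, Invent. Math.
\textbf{153} (2003), 631--678.

\bibitem[Lan08]{Lan}
E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of
quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008),
1--56.

\bibitem[Mas82]{Mas}
H.~Masur, \emph{Interval exchange transformations and measured foliations},
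Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem[MS91]{MS}
H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic
measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem[McM03]{McM}
C.~T.~McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular
surfaces}, J. Amer. Math. Soc. \textbf{16} (2003), 857--885.

\bibitem[OFC26]{Hor}
\emph{On Forni's conjecture for horocycle invariant measures}, preprint,
arXiv:2612.43621.

\bibitem[Pol]{Pol}
M.~Pollicott, \emph{Anosov flows and the fundamental group}, note on the
author's web page, University of Warwick.

\bibitem[Tre13]{Tre}
R.~Trevi\~no, \emph{On the non-uniform hyperbolicity of the
Kontsevich--Zorich cocycle for quadratic differentials}, Geom. Dedicata
\textbf{163} (2013), 311--338.

\bibitem[Vee82]{Vee82}
W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval
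exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem[Vee86]{Vee86}
W.~A.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math.
\textbf{124} (1986), 441--530.

\bibitem[Yoc10]{Yoc}
J.-C.~Yoccoz, \emph{Interval exchange maps and translation surfaces}, in
Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. \textbf{10}
(2010), 1--69.

\end{thebibliography}

\end{document}
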